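\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\SLag}{\mathrm{SLag}}
\newcommand{\NS}{\mathrm{NS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the decomposition of\\ Lagrangian classes on K3~surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai, Lin, and Schaffler proved that, for a dense set of K\"ahler classes on any K3 surface, including all rational ones, each Lagrangian class is a sum of classes of special Lagrangian submanifolds.
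We give a short proof of their theorem.
It replaces the theory of linear systems on K3 surfaces by the fact that a divisor on a projective surface is a difference of very ample divisors, and it obtains the density from the intermediate value theorem.
As a byproduct, three special Lagrangians always suffice for these K\"ahler classes.
\end{abstract}

%--------------------Introduction
\section{Introduction}
\label{sect:intro}

A special Lagrangian submanifold of a Calabi--Yau manifold is calibrated in the sense of Harvey--Lawson \cite{HL82}, so no homologous cycle has smaller volume.
Conjectures of Thomas--Yau \cite{TY02} and Joyce \cite{Joy15} regard these submanifolds as the stable pieces from which other Lagrangians are built.
In homology, this leads to the following question:

\begin{quote}
\it For which Ricci-flat K\"ahler forms do the special Lagrangians generate all the Lagrangian classes?
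\end{quote}

On a K3 surface, an example of Wolfson \cite{Wol05} shows that some K\"ahler forms must be excluded.
Lai, Lin, and Schaffler \cite[Theorems~1.1 and~3.13]{LLS21} proved that the property holds on a dense subset of the K\"ahler cone.
We give a simpler proof of their theorem, and add to it a bound on the number of summands.

\begin{thm}[$\subseteq$ Theorem~\ref{thm:main}]
\label{thm:intro}
Let $X$ be a K3 surface, projective or not.
There is a dense subset $\cS_X$ of the K\"ahler cone, containing every rational K\"ahler class, with the following property.
If $\omega$ is a Ricci-flat K\"ahler form with $[\omega]\in\cS_X$, then each Lagrangian class of $(X,\omega)$ is the sum of the classes of three special Lagrangian submanifolds.
\end{thm}

The only earlier proof that we know is the one in \cite{LLS21}.
There, a Lagrangian class of square at least $-2$ is made effective by a hyperk\"ahler rotation and split into irreducible curves.
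Smooth representatives are then found separately for curves of negative, zero, and positive square, in the last case by Saint-Donat's theorem on base points \cite{Sai74}.
Effectivity is also the starting point of the related arguments of Micallef--Wolfson \cite[Section~1]{MW05} and Chiu--Lin \cite[Lemma~2.3]{CL24}.

Our observation is that effectivity is unnecessary.
A special Lagrangian stays special when its orientation is reversed, so it is enough to write a class as a \emph{difference} of smooth curves.
On a projective surface this can always be done, by the device used to set up intersection theory in \cite[V.1]{Har77}.
Besides this device, we need only the Lefschetz $(1,1)$-theorem, the projectivity criterion for surfaces, and Bertini's theorem.
All three are also used in \cite{LLS21}, and none is particular to K3 surfaces.

The density is proved in \cite{LLS21} by projecting rational classes to $H^{1,1}(X,\bR)$ and studying an incidence correspondence, and the rational K\"ahler classes are treated with Eichler's theorem.
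We note instead that changing sign along a segment is an open condition on a linear function.
We keep three ideas from \cite{LLS21}: the choice of the set $\cS_X$, the use of a rotation adapted to each class, and the addition of a large multiple of a positive vector.
No result of that paper is assumed.

Section~\ref{sect:lag} constructs the decomposition, and Section~\ref{subsect:dense} completes the proof of Theorem~\ref{thm:intro}.
Sections~\ref{subsect:semidefinite} and~\ref{subsect:fibrations} are complements which play no part in that proof.
They recover the remaining case of the lattice criterion of \cite{LLS21} and the theorem of that paper on special Lagrangian fibrations.

%--------------------Lagrangian classes
\section{Lagrangian classes and very ample curves}
\label{sect:lag}

After fixing the definitions and recalling the hyperk\"ahler rotation, we show that a single Lagrangian class of positive square forces all Lagrangian classes to decompose.

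\subsection{The Lagrangian lattice}

Let $X$ be a K3 surface.
Each K\"ahler class on $X$ contains a unique Ricci-flat K\"ahler form \cite{Yau78}.
Fix such a form $\omega$, and a holomorphic $2$-form $\theta$ with $\theta\wedge\bar\theta=2\,\omega\wedge\omega$.
A \emph{special Lagrangian} is a closed, connected, oriented, smoothly embedded surface $L\subseteq X$ such that
\[
    \omega|_L=0
    \qquad\text{and}\qquad
    \theta|_L=e^{i\phi}\,dV_L
\]
for a constant $\phi$, called the \emph{phase}.
We identify homology with cohomology by Poincar\'e duality and put
\[
    \Lag(X,\omega)=\{\gamma\in H^2(X,\bZ):\gamma\cdot[\omega]=0\}.
\]
The class of any immersed Lagrangian lies in this lattice, and we will decompose all of its elements.
Let $\SLag(X,\omega)\subseteq\Lag(X,\omega)$ be the set of finite sums of classes of special Lagrangians, with arbitrary phases as in \cite{LLS21}.
It is a subgroup, since reversing the orientation of $L$ only adds $\pi$ to the phase.

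\subsection{Hyperk\"ahler rotation}

The metric of $\omega$ is hyperk\"ahler; see \cite[Chapter~7]{Huy16}.
For each complex number $\zeta$ with $|\zeta|=1$, the same oriented Riemannian manifold therefore underlies a K3 surface $X_\zeta$ whose K\"ahler form and holomorphic $2$-form are
\[
    \omega_\zeta=\mathrm{Re}(\zeta\theta),
    \qquad
    \theta_\zeta=\omega-i\,\mathrm{Im}(\zeta\theta).
\]
Write $\NS(X_\zeta)\subseteq H^2(X,\bZ)$ for the group of first Chern classes of holomorphic line bundles on $X_\zeta$.
The next lemma is standard.

\begin{lemma}
\label{lemma:rotation}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{union}
    $\Lag(X,\omega)=\bigcup_{|\zeta|=1}\NS(X_\zeta)$.
    \item\label{curve}
    A smooth connected compact curve $C\subseteq X_\zeta$, with either orientation, is a special Lagrangian in $(X,\omega)$.
\end{enumerate}
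\end{lemma}

\begin{proof}
By the Lefschetz $(1,1)$-theorem, an integral class $\gamma$ lies in $\NS(X_\zeta)$ exactly when $\gamma\cdot[\theta_\zeta]=0$.
This says that $\gamma\cdot[\omega]=0$ and that $\zeta(\gamma\cdot[\theta])$ is real.
The second condition holds for some $\zeta$, which gives \ref{union}.

On $C$, the form $\theta_\zeta$ vanishes and $\omega_\zeta$ is the area form of the complex orientation.
Hence $\omega|_C=0$ and $\zeta\theta|_C=\pm dV_C$, the sign depending on the orientation.
This gives \ref{curve}.
\end{proof}

\subsection{Decomposing into three special Lagrangians}

Call a class \emph{very ample} if it is the first Chern class of a very ample line bundle.
Such a class on a surface has positive square, and its positive multiples are very ample.
By Bertini's theorem \cite[II.8.18 and III.7.9.1]{Har77}, it is the class of a smooth connected curve.

\begin{lemma}
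\label{lemma:difference}
Let $\alpha\in\Lag(X,\omega)$ with $\alpha^2>0$.
Then $\alpha=a-b$, where $a$ and $b$ are very ample classes on some $X_\zeta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:rotation}~\ref{union}, we have $\alpha=c_1(M)$ for a line bundle $M$ on some $X_\zeta$.
A compact complex surface carrying a line bundle with $c_1^2>0$ is projective \cite[IV, Theorem~6.2]{BHPV04}.
So $X_\zeta$ has an ample line bundle $H$.
For large $n$, both $M\otimes H^{\otimes n}$ and $H^{\otimes n}$ are very ample \cite[II.7]{Har77}, and we let $a$ and $b$ be their classes.
\end{proof}

\begin{thm}
\label{thm:three}
Suppose that $\Lag(X,\omega)$ contains a class of positive square.
Then every $\gamma\in\Lag(X,\omega)$ is the sum of the classes of three special Lagrangians.
In particular, $\Lag(X,\omega)=\SLag(X,\omega)\neq0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:difference}, some $X_\zeta$ carries a very ample class $h$.
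It lies in $\Lag(X,\omega)$ by Lemma~\ref{lemma:rotation}~\ref{union}.
Since $h^2>0$, there is an integer $m\geq1$ with $(\gamma+mh)^2>0$.
Applying Lemma~\ref{lemma:difference} to $\gamma+mh$, we obtain
\[
    \gamma=a+(-b)+(-mh),
\]
where $a$ and $b$ are very ample on some $X_\xi$.
Represent $a$ and $b$ by smooth connected curves in $X_\xi$, and $mh$ by one in $X_\zeta$.
Reverse the orientations of the last two curves.
By Lemma~\ref{lemma:rotation}~\ref{curve}, the three resulting surfaces are special Lagrangians in $(X,\omega)$.
\end{proof}

\begin{rmk}
The three phases are not all equal.
Different phases are unavoidable in general, because a nonempty sum of special Lagrangians of one phase has $\gamma\cdot[\theta]\neq0$.
For the classes with $\gamma^2\geq-2$, a decomposition with a common phase is given in \cite[Proposition~2.7]{LLS21}.
That intermediate statement is the one which our argument bypasses.
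\end{rmk}

%--------------------Distribution
\section{Distribution in the K\"ahler cone}
\label{sect:distribution}

We now locate the K\"ahler classes to which Theorem~\ref{thm:three} applies, which finishes the proof of the main theorem.
The two complements follow.

\subsection{K\"ahler classes with the decomposition property}
\label{subsect:dense}

The K\"ahler cone $\cK_X$ is open and convex in the $20$-dimensional space $H^{1,1}(X,\bR)$.
The orthogonal complement of this space in $H^2(X,\bR)$ is the positive definite plane
\[
    P=(H^{2,0}(X)\oplus H^{0,2}(X))\cap H^2(X,\bR).
\]
Fix a nonzero $p\in P$, and define
\[
    \cS_X=\{\kappa\in\cK_X:
    \kappa\cdot v=0\text{ for some }v\in H^2(X,\bZ)\text{ with }v^2>0\}.
\]

\begin{lemma}
\label{lemma:sign}
If $\kappa_0,\kappa_1\in\cK_X$ are linearly independent, then there is $v\in H^2(X,\bZ)$ with $v^2>0$ and $v\cdot\kappa_0<0<v\cdot\kappa_1$.
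\end{lemma}

\begin{proof}
As the intersection form is nondegenerate, some real class $x$ satisfies $x\cdot\kappa_0<0<x\cdot\kappa_1$.
Adding a large multiple of $p$ leaves these two products unchanged and makes $x^2>0$.
The three strict inequalities persist for a nearby rational class, and we clear its denominators.
\end{proof}

\begin{thm}[cf.\ {\cite[Theorem~3.13]{LLS21}}]
\label{thm:main}
For any K3 surface $X$, the set $\cS_X$ is dense in $\cK_X$ and contains every rational K\"ahler class.
If $[\omega]\in\cS_X$, then
\[
    \Lag(X,\omega)=\SLag(X,\omega)\neq0,
\]
and each element of this lattice is the sum of the classes of three special Lagrangians.
In addition:
\begin{itemize}
    \item If $P\cap H^2(X,\bQ)\neq0$, then $\cS_X=\cK_X$.
    \item If $P\cap H^2(X,\bQ)=0$, then $\cS_X$ is a countable union of hyperplane sections of $\cK_X$.
\end{itemize}
\end{thm}

\begin{proof}
The assertions about $\Lag(X,\omega)$ are Theorem~\ref{thm:three}.

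Any open ball in $\cK_X$ contains two linearly independent classes.
The class $v$ of Lemma~\ref{lemma:sign} pairs with them with opposite signs, so it is orthogonal to a point of the segment between them.
Thus the ball meets $\cS_X$.

If $\kappa\in\cK_X$ is rational, then rational classes are dense in $\kappa^\perp\subseteq H^2(X,\bR)$.
Those near $p\in\kappa^\perp$ have positive square, so $\kappa\in\cS_X$.

Finally, a nonzero integral class in $P$ has positive square and is orthogonal to all of $\cK_X$.
If there is no such class, then for each of the countably many $v$ in the definition of $\cS_X$, the equation $\kappa\cdot v=0$ cuts out a hyperplane in $H^{1,1}(X,\bR)$.
\end{proof}

\subsection{Lagrangian lattices without positive vectors}
\label{subsect:semidefinite}

The criterion \cite[Theorem~3.6]{LLS21} also covers the lattices to which Theorem~\ref{thm:three} does not apply.
For completeness we include this case.
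Here we do follow the effectivity argument of \cite{LLS21}, but curves of positive square no longer occur in it.

\begin{prop}
\label{prop:semidefinite}
For every $\omega$, the group $\SLag(X,\omega)$ is generated by the classes $\delta\in\Lag(X,\omega)$ with $\delta^2\geq-2$.
If $\Lag(X,\omega)$ has no class of positive square, then it is an orthogonal sum $R\oplus N$, where the form is zero on $R$ and negative definite on $N$.
In that case, $\Lag(X,\omega)=\SLag(X,\omega)$ if and only if $N\subseteq\SLag(X,\omega)$.
\end{prop}

\begin{proof}
The normal bundle of a special Lagrangian $L$ is its cotangent bundle, so $[L]^2=-\chi(L)\geq-2$.
For the first assertion it remains to show that each nonzero $\delta$ as in the statement lies in $\SLag(X,\omega)$.
By Theorem~\ref{thm:three}, we may assume that $\Lag(X,\omega)$ is negative semidefinite.

Choose $\zeta$ with $\delta\in\NS(X_\zeta)$.
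Riemann--Roch gives
\[
    h^0(\delta)+h^0(-\delta)\geq2+\delta^2/2\geq1,
\]
so $\delta$ or $-\delta$ is a sum of classes of irreducible curves $C\subseteq X_\zeta$.
These classes lie in $\Lag(X,\omega)$, hence $C^2=2p_a(C)-2$ is $-2$ or $0$.
In the first case $C$ is smooth.
In the second, $h^0(C)\geq2$ and any other member of $|C|$ is disjoint from $C$.
So $C$ is a fiber of a holomorphic map $X_\zeta\to\bP^1$, whose general fiber is smooth.
In both cases $[C]\in\SLag(X,\omega)$ by Lemma~\ref{lemma:rotation}~\ref{curve}.

For the other assertions, let $R$ be the radical of the negative semidefinite lattice $\Lag(X,\omega)$.
It is a direct summand, any complement $N$ is negative definite, and $R\subseteq\SLag(X,\omega)$ by the first assertion.
\end{proof}

\subsection{Special Lagrangian fibrations}
\label{subsect:fibrations}

A \emph{special Lagrangian fibration} is a map from $X$ onto a real surface whose general fiber is a special Lagrangian torus.
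It is well known that one exists whenever $\Lag(X,\omega)$ contains a class $\ell\neq0$ with $\ell^2=0$; see \cite{Gro98}.
Indeed, $\ell\in\NS(X_\zeta)$ for some $\zeta$, and a K3 surface with such a class is elliptic.
(For projective surfaces this is \cite[Chapter~11, Proposition~1.3]{Huy16}.
Otherwise the algebraic dimension is one by Riemann--Roch, and all surfaces of algebraic dimension one are elliptic \cite[Chapter~VI]{BHPV04}.)
The smooth fibers are special Lagrangian by Lemma~\ref{lemma:rotation}~\ref{curve}.

A change of sign again shows that these K\"ahler classes are dense.
Recall that $H^2(X,\bZ)\cong U^{\oplus3}\oplus E_8(-1)^{\oplus2}$, where $U$ is the hyperbolic plane.

\begin{lemma}
\label{lemma:signIsotropic}
If $\kappa_0,\kappa_1\in\cK_X$ are linearly independent, then there is $\ell\in H^2(X,\bZ)$ with $\ell^2=0$ and $\ell\cdot\kappa_0<0<\ell\cdot\kappa_1$.
\end{lemma}

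\begin{proof}
Choose $x\in H^{1,1}(X,\bR)$ with $x\cdot\kappa_0<0<x\cdot\kappa_1$.
It is orthogonal to a K\"ahler class, so $x^2<0$ by the Hodge index theorem.
Hence $y=x+tp$ is isotropic for some real $t$, and it satisfies the same two inequalities.

The lattice $H^2(X,\bZ)$ is spanned by isotropic classes: take the standard basis $e,f$ of one copy of $U$, and the classes $w+e-\frac12w^2f$ for $w\in U^\perp$.
So $u\cdot y\neq0$ for some integral isotropic $u$.
As a rational class $z$ tends to $y$, the rational isotropic class
\[
    z-\frac{z^2}{2(z\cdot u)}\,u
\]
also tends to $y$.
It eventually satisfies the two inequalities, and we clear its denominators.
\end{proof}

\begin{thm}[{\cite[Theorem~3.15]{LLS21}}]
\label{thm:fibration}
There is a subset $\cT_X\subseteq\cS_X$, dense in $\cK_X$ and containing every rational K\"ahler class, such that $(X,\omega)$ has a special Lagrangian fibration whenever $[\omega]\in\cT_X$.
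It is a countable union of linear sections of $\cK_X$, of codimension one if $P\cap H^2(X,\bQ)\neq0$ and of codimension two otherwise.
\end{thm}

\begin{proof}
Let $\ell$ range over the nonzero integral isotropic classes.
Since $\ell\notin P$, the space $W_\ell=\ell^\perp\cap H^{1,1}(X,\bR)$ is a hyperplane in $H^{1,1}(X,\bR)$.
By Lemma~\ref{lemma:signIsotropic}, every open ball in $\cK_X$ meets some $W_\ell$.
Every rational K\"ahler class lies in some $W_\ell$, because it is orthogonal to a nonzero vector of a totally isotropic sublattice of rank two in $U^{\oplus3}$.
If $P\cap H^2(X,\bQ)\neq0$, then $\cS_X=\cK_X$ and we take $\cT_X=\bigcup_\ell W_\ell\cap\cK_X$.

Otherwise, let $\cT_X$ be the union of the sets $v^\perp\cap W_\ell\cap\cK_X$, where $v$ is integral, $v^2>0$, and $W_\ell\not\subseteq v^\perp$.
If an open ball $B\subseteq\cK_X$ meets $W_\ell$, then Lemma~\ref{lemma:sign}, applied to two independent classes in $B\cap W_\ell$, shows that $B$ meets $\cT_X$.
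If $\kappa\in W_\ell\cap\cK_X$ is rational, pick $\kappa'\in W_\ell\setminus\bR\kappa$.
The conditions $v^2>0$ and $v\cdot\kappa'\neq0$ define a nonempty open cone in the rational subspace $\kappa^\perp$.
This cone contains an integral class, so $\kappa\in\cT_X$.
\end{proof}

\end{document}
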